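\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
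\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}

\title[Orthogonal periods for $GL(n,\R)$]{Orthogonal periods of unitary representations of $GL(n,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the dimension of the space of $O(p,q)$-invariant linear forms on every irreducible unitary representation of $GL(p+q,\R)$. We also show that such forms on any irreducible admissible representation are detected by an explicit list of at most $\min(p,q)+1$ $K$-types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G_n=GL(n,\R)$ and $K=O(n)$. For a decomposition $n=p+q$ put $J=\diag(1_p,-1_q)$ and
\[
H_{p,q}=O(p,q)=\{g\in G_n:{}^tgJg=J\}.
\]
By a representation we mean a smooth Fr\'echet representation of moderate growth whose Harish-Chandra module has finite length. An irreducible unitary representation is identified with its space of smooth vectors. For a representation $\pi$ of $G_n$ let
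\[
m_{p,q}(\pi)=\dim\Hom_{H_{p,q}}(\pi,\C),\qquad
m(\pi)=\sum_{p+q=n}m_{p,q}(\pi)\,x^py^q,
\]
where the linear forms are required to be continuous. They are the local \emph{orthogonal periods} of $\pi$, and $\pi$ is \emph{distinguished} by $H_{p,q}$ if $m_{p,q}(\pi)\neq0$. The groups $H_{p,q}$ and $H_{q,p}$ are conjugate, so $m(\pi)$ is symmetric in $x$ and $y$.

Orthogonal periods appear in a conjecture of Jacquet \cite{Ja}, which relates them to the metaplectic correspondence. Over $p$-adic fields of odd residual characteristic, distinguished supercuspidal representations were studied by Hakim--Lansky \cite{HL} and classified by Zou \cite{Zo}. Over Archimedean fields the distinguished unitary representations are known for symplectic groups \cite{GOSS,AOS} and for $GL(n,\R)\subset GL(n,\C)$ \cite{PWZ}. Those are Gelfand pairs. The pair $(G_n,H_{p,q})$ is in general not one, so besides deciding distinction one has to compute a multiplicity.

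For induced representations with parameter in general position, the multiplicity is given by the open $H_{p,q}$-orbits on the flag variety. This follows from work of Oshima--Sekiguchi \cite{OS}, van den Ban \cite{vdB} and Carmona--Delorme \cite{CD}. At special parameters the open orbits only give a lower bound. For two particular line bundles on a Grassmannian, the lower bound was obtained by Faifman \cite{Fa} for one, and the exact count by Bernig--Faifman \cite{BF} for the other. Special parameters do occur in the unitary dual. Already for the representation of $G_4$ induced from the trivial character of $G_1\times G_3$ there are invariant forms supported on a non-open orbit. We determine the multiplicity on the entire unitary dual.

By the classification of Vogan \cite{V86}, in the form given by Tadi\'c \cite{Ta}, every irreducible unitary representation of $G_n$ can be written as
\begin{equation}\label{eq:pi}
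\pi=\chi_1\times\dots\times\chi_a\times U(\delta_1,t_1)\times\dots\times U(\delta_b,t_b).
\end{equation}
Here $\times$ is normalized parabolic induction and $\chi_i$ is a character of $G_{n_i}$. The factor $U(\delta_j,t_j)$ is the Speh representation of $G_{2t_j}$ attached to an essentially square integrable representation $\delta_j$ of $G_2$. The $\chi_i$ and $\delta_j$ need not be unitary. We call $\chi_i$ \emph{even} if it is a power of $|\det|$, and $\delta_j$ \emph{even} if $\delta_j(-1)=1$. Our main result is the following.

\begin{introthm}\label{thm:A}
Let $\pi$ be an irreducible unitary representation of $G_n$, written as in \eqref{eq:pi}, or more generally any irreducible representation of that form. If all $\chi_i$ and $\delta_j$ are even, then
\[
m(\pi)=(xy)^{t_1+\dots+t_b}\prod_{i=1}^a\left(x^{n_i}+x^{n_i-1}y+\dots+y^{n_i}\right).
\]
Otherwise $m(\pi)=0$. In particular, $\pi$ is distinguished by $O(p,q)$ if and only if all $\chi_i$ and $\delta_j$ are even and $\min(p,q)\geq t_1+\dots+t_b$.
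\end{introthm}

The upper bound in Theorem \ref{thm:A} comes from a result on test vectors that holds for all irreducible representations. We write $[\lambda]$ for the irreducible representation of $O(n)$ attached to a partition $\lambda$, and $2^j$ for $j$ parts equal to $2$. The multiplicity of a $K$-type $\mu$ in $\pi$ is denoted by $[\pi:\mu]$.

\begin{introthm}\label{thm:B}
Let $\pi$ be an irreducible representation of $G_n$. Suppose that its Langlands data consist of $r$ characters of $G_1$ and $s$ essentially square integrable representations of $G_2$, of lowest weights $k_1\geq\dots\geq k_s\geq2$. Let $q\leq p$ and let $0\neq\ell\in\Hom_{H_{p,q}}(\pi,\C)$. Then all the Langlands data are even, $s\leq q$, and $\ell$ is non-zero on the isotypic component of at least one of the $K$-types
\[
\mu_j=[k_1,\dots,k_s,2^j],\qquad 0\leq j\leq q-s.
\]
Consequently $m_{p,q}(\pi)\leq\sum_{j=0}^{q-s}[\pi:\mu_j]$.
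\end{introthm}

The proof goes as follows. For the lower bound we take leading coefficients of the meromorphic families of \cite{CD}, as was done for a single symplectic form in \cite{GOSS}. For the upper bound we pull an invariant form back to the standard module. There the non-open orbits contribute nothing, and the multiplicity is a binomial coefficient. We then construct that many forms on the standard module by the method of Sun \cite{Su}, which induces them cohomologically from a Levi subgroup. By counting dimensions, every form arises in this way. Theorem \ref{thm:B} is thereby reduced to the spherical case, where it follows from invariant theory. Finally, for $\pi$ as in \eqref{eq:pi} the multiplicities of the $\mu_j$ are bounded using Frobenius reciprocity, and the two bounds agree. The use of the $K$-types $[2^j]$, and of their lifts to the bottom layer, is borrowed from the study of unitarity \cite{V86,Ba}.

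\section{Preliminaries}

\subsection{Invariant linear forms}
Complexified Lie algebras are denoted by gothic letters, and $\pi_K$ is the Harish-Chandra module of $\pi$. For a Lie group $Q$ let $\md_Q(g)$ be the absolute value of the determinant of $\Ad(g)$ on its real Lie algebra. Inequalities between polynomials in $x,y$ are meant coefficientwise.

The following automatic continuity theorem is used without further mention.

\begin{theorem}[\cite{BaD}, {\cite[Theorem 1]{BrD}}]
Let $H$ be the fixed group of an involution of a real reductive group, commuting with the Cartan involution that defines $K$. For every representation $\pi$, restriction is a bijection
\[
\Hom_H(\pi,\C)\longrightarrow\Hom_{(\fh,K\cap H)}(\pi_K,\C).
\]
\end{theorem}

\subsection{Representations of $GL(n,\R)$}\label{ss:reps}
We refer to \cite{Ta,V86} for the facts recalled here. For $k\geq2$ let $D_k$ be the square integrable representation of $G_2$ that is trivial on positive scalars and has $SO(2)$-weights $\pm k,\pm(k+2),\dots$. The essentially square integrable representations are the characters $|\cdot|^\nu$ and $\operatorname{sgn}|\cdot|^\nu$ of $G_1$, and the representations $|\det|^\nu D_k$, with $\nu\in\C$. For such a representation $\delta$ put $e(\delta)=\operatorname{Re}\nu$. Note that $|\det|^\nu D_k$ is even if and only if $k$ is even.

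A \emph{standard module} is a product $\Delta=\delta_1\times\dots\times\delta_l$ of essentially square integrable representations with $e(\delta_1)\geq\dots\geq e(\delta_l)$. It has a unique irreducible quotient and is generated by its lowest $K$-type. Every irreducible representation is such a quotient for a unique multiset $\{\delta_1,\dots,\delta_l\}$, its \emph{Langlands data}. The representation $U(\delta,t)$ has Langlands data
\[
|\det|^{\frac{t-1}2}\delta,\ |\det|^{\frac{t-3}2}\delta,\ \dots,\ |\det|^{\frac{1-t}2}\delta .
\]
If $\delta$ is a character of $G_1$, the same data give the character $\delta\circ\det$ of $G_t$. When a product of irreducible representations is irreducible, its Langlands data are the union of those of the factors.

Let $P$ be the standard parabolic subgroup of type $(n',n'')$, with nilradical $\fn$. The normalized Jacquet module $\md_P^{-1/2}\otimes\,\pi_K/\fn\pi_K$ is a finite sum of generalized eigenspaces for the matrices $\diag(t'1_{n'},t''1_{n''})$, $t',t''>0$. If one of the eigencharacters has absolute value $(t')^{n'e'}(t'')^{n''e''}$, we call $e'$ a \emph{left exponent} of $\pi$ (when $n'>0$) and $e''$ a \emph{right exponent} of $\pi$ (when $n''>0$).

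\begin{lemma}\label{lem:exp}
Let $\Delta=\delta_1\times\dots\times\delta_l$ be a standard module. Its left exponents are at least $e(\delta_l)$, and its right exponents are at most $e(\delta_1)$.
\end{lemma}

\begin{proof}
This is a standard consequence of the asymptotics of matrix coefficients. Let $e_1\leq\dots\leq e_n$ be the numbers $e(\delta_i)$, counted twice for representations of $G_2$, and let $B$ be the standard Borel subgroup. Since $\Delta$ is induced from a twist of a tempered representation, its $K$-finite matrix coefficients are dominated by the spherical function with parameter $(e_i)$; see \cite[Chapter VII]{Kn}. At $a=\diag(a_1,\dots,a_n)$ with $0<a_1\leq\dots\leq a_n$ they are therefore bounded by $\md_B^{1/2}(a)\prod a_i^{e_i}$, up to a polynomial in $\log a$.

The leading exponents of the Jacquet module for $B$ are the leading exponents of the matrix coefficients \cite[\S6]{HS}. Hence each character $\omega$ occurring in the normalized Jacquet module for $B$ satisfies $|\omega(a)|\leq\prod a_i^{e_i}$ for such $a$. A non-zero Harish-Chandra module has a non-zero Jacquet module, so each eigencharacter for $P$ is the restriction of some $\omega$. Now take $a=\diag(t1_{n'},1_{n''})$ with $t<1$, and $a=\diag(1_{n'},t1_{n''})$ with $t>1$.
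\end{proof}

\subsection{Representations of $O(n)$}\label{ss:On}
Fix a basis $z_1,z_2,\dots$ of a maximal isotropic subspace of $\C^n$. For a partition $\lambda$ with at most $n/2$ parts, $[\lambda]$ is the irreducible representation of $O(n)$ generated by the highest weight vector
\begin{equation}\label{eq:hw}
\bigotimes_c\,(z_1\wedge\dots\wedge z_c),
\end{equation}
where $c$ runs over the column lengths of $\lambda$. We need the decomposition of the space of functions on a Grassmannian.

\begin{theorem}[\cite{JC}]\label{thm:JC}
Let $q\leq p$. An irreducible representation of $O(p+q)$ has a non-zero vector fixed by $O(p)\times O(q)$ if and only if it is $[\lambda]$, where $\lambda$ has at most $q$ parts and all of them are even. The fixed vector is unique up to a scalar.
\end{theorem}

\begin{lemma}\label{lem:count}
Let $\sigma=\chi_1\times\dots\times\chi_a$, where $\chi_i$ is an even character of $G_{n_i}$. Let $r=\sum n_i$ and $0\leq u\leq r/2$. Then
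\[
\sum_{j=0}^{u}\big[\sigma:[2^j]\big]\leq\#\Big\{(u_1,\dots,u_a):0\leq u_i\leq n_i,\ \sum u_i=u\Big\}.
\]
\end{lemma}

\begin{proof}
Put $M=\prod O(n_i)$ and $\Lambda^j=\Lambda^j\C^r$. By Frobenius reciprocity the left side is $\sum_j\dim[2^j]^M$. We have $[2^j]\subset\Lambda^j\otimes\Lambda^j$. For $2j<r$, exterior multiplication by the invariant element of $\Lambda^1\otimes\Lambda^1$ embeds $\Lambda^j\otimes\Lambda^j$ in $\Lambda^{j+1}\otimes\Lambda^{j+1}$, because it is the Lefschetz operator on $\Lambda(\C^r\oplus\C^r)$. So the left side is at most
\[
\dim(\Lambda^u\otimes\Lambda^u)^M=\dim\operatorname{End}_M(\Lambda^u).
\]
As an $M$-module, $\Lambda^u$ is the sum of the modules $\bigotimes_i\Lambda^{u_i}\C^{n_i}$ with $\sum u_i=u$. These are irreducible and pairwise inequivalent.
\end{proof}

\section{Invariant forms on induced representations}

\subsection{The open orbits}
In this subsection $F$ is $\R$ or $\C$, and $H\subset GL(n,F)$ is the isometry group of a non-degenerate symmetric bilinear form. Let $P$ be the standard parabolic subgroup of type $(n_1,\dots,n_l)$. Let $\sigma=\sigma_1\otimes\dots\otimes\sigma_l$, where $\sigma_i$ is an irreducible unitary representation of $GL(n_i,F)$. For $\nu\in\C^l$ put
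\[
I(\nu)=|\det|^{\nu_1}\sigma_1\times\dots\times|\det|^{\nu_l}\sigma_l .
\]
These representations are realized on one space of functions on the maximal compact subgroup, and $f_\nu$ denotes the extension of $f$ to a section of $I(\nu)$.

The open double cosets $P\eta H$ correspond to the $H$-orbits of orthogonal decompositions $F^n=W_1\oplus\dots\oplus W_l$ with $\dim W_i=n_i$. The group $H_\eta=H\cap\eta^{-1}P\eta$ is $\prod O(W_i)$. We choose $\eta$ so that $\eta H_\eta\eta^{-1}$ is block diagonal.

\begin{theorem}[{\cite[Proposition 2 and Theorem 3]{CD}}]\label{thm:CD}
Let $P\eta H$ be open, and let $\lambda$ be a linear form on $\sigma$ invariant under $\eta H_\eta\eta^{-1}$. The integral
\[
f\longmapsto\int_{H_\eta\backslash H}\lambda(f_\nu(\eta h))\,dh
\]
converges when all $\operatorname{Re}(\nu_i-\nu_{i+1})$ are large. It continues to a meromorphic family, on $\C^l$, of continuous $H$-invariant linear forms on $I(\nu)$.
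\end{theorem}

\begin{corollary}\label{cor:lower}
For every $\nu\in\C^l$,
\[
\dim\Hom_H(I(\nu),\C)\geq\sum_{P\eta H\ \mathrm{open}}\dim\Hom_{\eta H_\eta\eta^{-1}}(\sigma,\C).
\]
For $F=\R$ this says that $m(I(\nu))\geq\prod_i m(\sigma_i)$.
\end{corollary}

\begin{proof}
Let $N$ be the right side. Choose a basis of each of the spaces in the sum, and restrict the families of Theorem \ref{thm:CD} to the line $\nu+z(l,l-1,\dots,1)$. This line meets the domain of convergence, so we get meromorphic families $\xi_1(z),\dots,\xi_N(z)$ on $\C$. For large $\operatorname{Re}z$ they are linearly independent, as one sees by testing on sections supported in a single open double coset. Hence there are $f_1,\dots,f_N$ such that $\det(\xi_i(z)(f_j))$ is not identically zero.

Let $\mathcal O$ be the ring of germs of holomorphic functions at $z=0$. Let $\mathcal E$ be the $\mathcal O$-module of those combinations of the $\xi_i$, with meromorphic germs as coefficients, that are holomorphic at $0$. Evaluation on the $f_j$ embeds $\mathcal E$ in $\mathcal O^N$, and $\mathcal E$ contains $z^c\xi_i$ for large $c$. So $\mathcal E$ is free of rank $N$. Evaluation at $z=0$ maps $\mathcal E$ to $\Hom_H(I(\nu),\C)$ with kernel $z\mathcal E$. Its image therefore has dimension $N$.
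\end{proof}

\subsection{Standard modules}

\begin{proposition}\label{prop:std}
Let $\Delta$ be a standard module of $G_n$ with $r$ factors on $G_1$ and $s$ factors on $G_2$. If all factors are even, then $m(\Delta)=(x+y)^r(xy)^s$. Otherwise $m(\Delta)=0$.
\end{proposition}

\begin{proof}
We start with a single factor. The case of $G_1$ is clear. The representation $D_k$ has no $O(2)$-fixed vector. Its Harish-Chandra module is the sum of two $\mathfrak{sl}_2$-modules, with positive and negative weights respectively. A generator $X$ of $\mathfrak{so}(1,1)$ is the sum of a raising and a lowering operator, so each summand is free of rank one over $\C[X]$. The element $\diag(1,-1)$ exchanges the summands, and $-1$ acts by $(-1)^k$. Thus $m(D_k)$ is $xy$ for even $k$ and $0$ for odd $k$. Twisting by $|\det|^\nu$ does not change $m$.

Now write $\Delta=\delta\times\Delta'$, where $\delta$ is the first factor, a representation of $G_a$, and let $b=n-a$. By Corollary \ref{cor:lower} and induction, it suffices to prove that $m(\Delta)\leq m(\delta)m(\Delta')$.

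The group $H=H_{p,q}$ has finitely many orbits on the Grassmannian of $a$-dimensional subspaces $W$ of $V=\R^n$. For such a subspace let $P$ be its stabilizer in $G_n$, let $Q=P\cap H$, and let $\mathcal N$ be the normal space to its orbit. View $\delta\otimes\Delta'$ as a representation of $P$ through $GL(W)\times GL(V/W)$. By Bruhat's estimate \cite[\S5.3.2]{Wa}, $m_{p,q}(\Delta)$ is at most the sum, over all orbits and all $j\geq0$, of the dimensions of
\begin{equation}\label{eq:bruhat}
\Hom_Q\big((\delta\otimes\Delta')\otimes\md_P^{1/2}\otimes\Sym^j(\mathcal N^*_\C),\ \md_Q\big).
\end{equation}
The orbit is open when $W$ is non-degenerate, and then $Q=O(W)\times O(W^\perp)$. The open orbits together contribute the coefficient of $x^py^q$ in $m(\delta)m(\Delta')$. We show that \eqref{eq:bruhat} vanishes for every other orbit.

Let $R=W\cap W^\perp$ have dimension $d>0$. Write
\[
V=R\oplus W_0\oplus W_1\oplus R',\qquad W=R\oplus W_0,\qquad W^\perp=R\oplus W_1,
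\]
where $R'$ is isotropic, dual to $R$, and orthogonal to $W_0\oplus W_1$. Then
\[
Q=(GL(R)\times O(W_0)\times O(W_1))\ltimes U,
\]
where $U$ is the unipotent radical of the stabilizer of $R$ in $H$. Its Lie algebra is $\Hom(W_0\oplus W_1,R)\oplus\Lambda^2R$. Differentiating the restriction of the form to $R$ identifies $\mathcal N$ with $\Sym^2R^*$.

The group $U$ acts trivially on $\mathcal N$. Its image in $GL(W)\times GL(V/W)$ is the product of the unipotent radicals of types $(d,a-d)$ and $(b-d,d)$. For $t>0$ let $z_t\in Q$ act by $t$ on $R$, by $t^{-1}$ on $R'$, and trivially on $W_0\oplus W_1$. Then $z_t$ acts on $\mathcal N^*$ by $t^2$, and
\[
\md_P(z_t)=t^{dn},\qquad\md_Q(z_t)=t^{d(n-d-1)}.
\]
A non-zero element of \eqref{eq:bruhat} therefore gives a non-zero linear form on the tensor product of the corresponding Jacquet modules of $\delta$ and $\Delta'$. Before normalization, $z_t$ acts on it by $t$ to the power $d(n-d-1)-dn/2-2j$. Normalization subtracts $d(a-d)/2+d(b-d)/2$ from this power, which leaves $-d-2j$. Hence there are a left exponent $e'$ of $\delta$ and a right exponent $e''$ of $\Delta'$ with
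\[
d(e'-e'')=-d-2j<0.
\]
This is impossible, since $e'\geq e(\delta)\geq e''$ by Lemma \ref{lem:exp}.
\end{proof}

\subsection{Spherical modules}

\begin{proposition}\label{prop:sph}
Let $M$ be a Harish-Chandra module that has an infinitesimal character and is generated by a vector $v$ fixed by the maximal compact subgroup.
\begin{enumerate}
\item Let the group be $G_n$ and let $q\leq p$. A non-zero $H_{p,q}$-invariant form on $M$ is non-zero on the $[2^j]$-isotypic component for some $0\leq j\leq q$.
\item Let the group be $GL(n,\C)$. A non-zero $O(n,\C)$-invariant form on $M$ is non-zero on $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the orthogonal group in question and $K'$ its intersection with the maximal compact subgroup. Let $\fg=\fk\oplus\fp$ be the Cartan decomposition. The trace form identifies the symmetric algebra $S(\fp)$ with the polynomials on real symmetric matrices $X$ in case (1), and on Hermitian matrices $X$ in case (2). Let $\sym:S(\fp)\to U(\fg)$ be the symmetrization map. The spaces $M_d=U_d(\fg)v=\sym(S^{\leq d}(\fp))v$ exhaust $M$.

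Suppose that an invariant form $\ell$ vanishes on the stated subspaces. We show by induction on $d$ that it vanishes on $M_d$. Assume that it vanishes on $M_{d-1}$, and consider the $K'$-invariant form
\[
\ell_d(f)=\ell(\sym(f)v),\qquad f\in S^d(\fp).
\]
Let $\mathcal I\subset S(\fp)$ be the ideal generated by $\fp\cap\fh$ and the polynomials $\tr X^i$, $i\geq1$. Then $\ell_d$ vanishes on $\mathcal I\cap S^d(\fp)$. Indeed, $\ell$ kills $\fh M$, and $\tr X^i$ is, modulo $\fk S(\fg)$, the symbol of a central element of $U(\fg)$, which acts by a scalar. Since $K'$ is compact, it remains to show that $\ell_d$ vanishes on the part of $(S(\fp)/\mathcal I)^{K'}$ of degree $d$.

In case (2), dividing by $\fp\cap\fh$ means restricting polynomials to real symmetric matrices. The invariants of $K'=O(n)$ on these are generated by the $\tr X^i$. So $(S(\fp)/\mathcal I)^{K'}=\C$, and the assumption $\ell(v)=0$ finishes the proof.

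In case (1), dividing by $\fp\cap\fh$ means restricting to block diagonal matrices $\diag(X_+,X_-)$ of type $(p,q)$. The invariants of $K'=O(p)\times O(q)$ are generated by the $\tr X_\pm^i$, and $\tr X_+^i=-\tr X_-^i$ modulo $\mathcal I$. So $(S(\fp)/\mathcal I)^{K'}$ is spanned by symmetric polynomials in the eigenvalues $y_1,\dots,y_q$ of $X_-$.

View $\Lambda^q=\Lambda^q\C^n$ as the space of alternating tensors. Let $\eta\in\Lambda^q$ be the exterior product of the last $q$ basis vectors. For $\mathbf i=(i_1,\dots,i_q)\in\mathbb Z_{\geq0}^q$ put
\[
f_{\mathbf i}(X)=\big\langle(X^{i_1}\otimes\dots\otimes X^{i_q})\eta,\eta\big\rangle .
\]
This polynomial is $K'$-invariant. On block diagonal matrices it is a non-zero multiple of $\sum_{w\in\mathfrak S_q}y_{w(1)}^{i_1}\cdots y_{w(q)}^{i_q}$. Hence the $f_{\mathbf i}$ span $(S(\fp)/\mathcal I)^{K'}$.

Replacing the two copies of $\eta$ by arbitrary vectors defines a $K$-equivariant map $\Lambda^q\otimes\Lambda^q\to S(\fp)$ whose image contains $f_{\mathbf i}$. So $\sym(f_{\mathbf i})v$ is a $K'$-fixed vector in a sum of $K$-types occurring in $\Lambda^q\otimes\Lambda^q$. All highest weights of these $K$-types have entries at most $2$. By Theorem \ref{thm:JC}, only the $[2^j]$ with $j\leq q$ can contribute to a $K'$-fixed vector. Thus $\ell(\sym(f_{\mathbf i})v)=0$, as required.
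\end{proof}

\section{Test vectors}

Fix $q\leq p$ and even integers $k_1\geq\dots\geq k_s\geq2$, where $s\leq q$. Put $r=n-2s$, $H=H_{p,q}$ and $K'=K\cap H$.

\subsection{A parabolic subalgebra}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. Define a skew-symmetric matrix $A$ by
\[
Ae_i=(k_i-1)e_{p+i},\qquad Ae_{p+i}=-(k_i-1)e_i\qquad(1\leq i\leq s),
\]
and let $A$ vanish on the other basis vectors. Let $T=SO(2)^s$ be the group of rotations of these $s$ planes, and let $L$ be the centralizer of $A$ in $G_n$. If $t(k)$ is the number of $i$ with $k_i=k$, then
\begin{align*}
L&=\prod_kGL(t(k),\C)\times G_r,& L\cap H&=\prod_kO(t(k),\C)\times H_{p-s,q-s}.
\end{align*}
Put $C=L\cap K$ and $C'=L\cap K'$. Let $\fu$ and $\bar\fu$ be the sums of the positive and of the negative eigenspaces of $\operatorname{ad}(A/\sqrt{-1})$ on $\fg$. Put $\fq=\fl\oplus\fu$, $\bar\fq=\fl\oplus\bar\fu$ and $S=\dim(\fu\cap\fk)$.

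The involution $X\mapsto-J\,{}^tXJ$ that defines $\fh$ sends $A$ to $-A$. It therefore exchanges $\fu$ and $\bar\fu$, and it preserves $\fk$. This gives
\begin{equation}\label{eq:transv}
\fg=\fh+\bar\fq,\qquad\fh\cap\bar\fq=\fh\cap\fl,\qquad\fk'/\fc'\xrightarrow{\ \sim\ }\fk/(\bar\fq\cap\fk),
\end{equation}
and the same with $\fq$ in place of $\bar\fq$.

For $0\leq j\leq q-s$ let $\mu_j=[k_1,\dots,k_s,2^j]$. Let $\tau_j\subset\mu_j$ be the eigenspace of $A/\sqrt{-1}$ with the largest eigenvalue.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item As a representation of $C=\prod_kU(t(k))\times O(r)$, we have $\tau_j\simeq\big(\bigotimes_k\det^k\big)\otimes[2^j]$.
\item Let $k_i'\geq k_i$ for all $i$. The $T$-weight space of weight $(k_1',\dots,k_s')$ in $\mu_j$ is $\tau_j$ if all $k_i'=k_i$, and is zero otherwise.
\item The orthogonal projection $\pr:\mu_j\to\tau_j$ maps the line $\mu_j^{K'}$ isomorphically onto the line $\tau_j^{C'}$.
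\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{eq:hw} take $z_1,\dots,z_s$ to be the eigenvectors of $A/\sqrt{-1}$ with positive eigenvalue in the $s$ planes, and take the remaining $z_i$ in $\ker A=\C^r$. Then $A/\sqrt{-1}$ is dominant. By highest weight theory its largest eigenvalue on $\mu_j$ is $\sum k_i(k_i-1)$, and $\tau_j$ is the $C$-span of the vector \eqref{eq:hw}. (Suppose that $\mu_j$ splits on $SO(n)$. If $r>0$, an element of $O(r)\subset C$ exchanges the two summands. If $r=0$, the second summand has only smaller eigenvalues.) The group $U(t(k))$ acts on this vector by $\det^k$, and its $O(r)$-span is isomorphic to that of $(z_{s+1}\wedge\dots\wedge z_{s+j})^{\otimes2}$. This proves (1). Part (2) follows, since $A/\sqrt{-1}$ acts on the weight space by $\sum k_i'(k_i-1)$.

Both spaces in (3) are lines, by Theorem \ref{thm:JC} and because the $k_i$ are even. The space $\tau_j$ is stable under $\fq\cap\fk$. Moreover $\fk=\fk'+(\fq\cap\fk)$, and $K'$ meets both components of $K$. By the Poincar\'e--Birkhoff--Witt theorem, the $K'$-translates of $\tau_j$ span $\mu_j$. So a $K'$-fixed vector orthogonal to $\tau_j$ is zero.
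\end{proof}

\subsection{Cohomological induction}
Let $\varepsilon$ be the character of $C$ on $\Lambda^S(\fu\cap\fk)$. Extend it to $L$ as a product of powers of $\det/|\det|$ on the factors. It is trivial on the identity component of $L\cap H$. For an $(\fl,C)$-module $Y$, with $\bar\fu$ acting by zero, put
\[
N(Y)=U(\fg)\otimes_{U(\bar\fq)}(Y\otimes\varepsilon),\qquad
X(Y)=H^S\big(\fk,C;\C[K]\otimes N(Y)\big).
\]
Here $\C[K]$ is the space of $K$-finite functions on $K$. The pair $(\fk,C)$ acts by the tensor product of left translation with its action on $N(Y)$. The space $X(Y)$ is a $(\fg,K)$-module. The group $K$ acts by right translation, and $Z\in\fg$ acts on an $N(Y)$-valued function $f$ by $(Zf)(g)=(\Ad(g)Z)f(g)$.

This is the Duflo--Vergne model of the $S$-th derived Zuckerman functor. By Zuckerman duality, $X(Y)$ is also the $S$-th derived Bernstein functor applied to $N(Y)$; see \cite[Chapter III]{KV} or \cite[\S2.1]{Su}. We use two known identifications.

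\begin{theorem}\label{thm:ident}
\begin{enumerate}
\item Suppose that $r=0$ and all $k_i$ equal $k$. If $Y$ is the character $(\det/|\det|)^k$ of $GL(s,\C)$, then $X(Y)\simeq U(D_k,s)_K$.
\item Let $\Delta$ be a standard module whose factors are $r$ even characters and twists of $D_{k_1},\dots,D_{k_s}$. Then $\Delta_K\simeq X(Y)$, where
\[
Y=\bigotimes_k\big((\det/|\det|)^k\,Y_k\big)\otimes Y_0 .
\]
Here $Y_k$ and $Y_0$ are spherical principal series modules of $GL(t(k),\C)$ and of $G_r$, each generated by its spherical vector.
\end{enumerate}
\end{theorem}

Part (1) is the realization of Speh representations by cohomological induction \cite{Sp,V86}. It is recorded in \cite[\S1.3]{Su}, where our $D_k$ is called $D_{k-1}$.

Part (2) is the Hermitian dual of Vogan's comparison of the standard modules attached to $\theta$-stable data and to cuspidal data \cite[Theorem 6.6.15]{V81}. Indeed, $A$ represents the Harish-Chandra parameter of the discrete series part of $\Delta$, so $\fq$ is the parabolic subalgebra of its $\theta$-stable data. The comparison gives $\Delta_K\simeq X(Y)$ for a principal series module $Y$ of $L$ that is generated by its lowest $C$-type. In our normalization that $C$-type is the top eigenspace of $A/\sqrt{-1}$ in the lowest $K$-type of $\Delta$ \cite[\S6.5]{V81}. The lowest $K$-type is $\mu_0$, so the $C$-type is $\tau_0$, and $Y$ has the stated form.

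The next construction is due to Sun \cite{Su}. His non-vanishing theorem assumes that $L$ is connected, which fails here when $r>0$. We therefore give a complete proof.

\begin{proposition}\label{prop:sun}
For every $(\fl,C)$-module $Y$ there is a linear map
\[
\Phi:\Hom_{(\fl\cap\fh,C')}(Y,\C)\longrightarrow\Hom_{(\fh,K')}(X(Y),\C)
\]
with the following property. If $0\leq j\leq q-s$ and $\varphi$ is non-zero on the $\tau_j$-isotypic component of $Y$, then $\Phi(\varphi)$ is non-zero on the $\mu_j$-isotypic component of $X(Y)$.
\end{proposition}

\begin{proof}
By \eqref{eq:transv} we have $N(Y)=U(\fh)\otimes_{U(\fl\cap\fh)}(Y\otimes\varepsilon)$. So $\varphi\otimes1$ extends uniquely to an $(\fh,C')$-map $\tilde\varphi:N(Y)\to\varepsilon$, where $\fh$ acts on the line $\varepsilon$ by zero. Fix a generator $\xi$ of $\Lambda^S(\fk'/\fc')$. For a cochain
\[
\omega\in\Hom_C\big(\Lambda^S(\fk/\fc),\C[K]\otimes N(Y)\big)
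\]
define
\[
\Phi(\varphi)(\omega)=\int_{K'}\tilde\varphi\big(\omega(\xi)(g)\big)\,dg\ \in\ \varepsilon\simeq\C,
\]
where $K'$ has volume one.

Restricting a cochain to $\fk'$, applying $\tilde\varphi$ and integrating over $K'$ gives a map of complexes to $\Hom_{C'}(\Lambda^\bullet(\fk'/\fc'),\varepsilon)$. In the latter complex the differential into the top degree $S$ is zero, because an invariant exact top form on a compact homogeneous space vanishes. Hence $\Phi(\varphi)$ kills coboundaries and defines a form on $X(Y)$. It is clearly $K'$-invariant. It kills $\fh X(Y)$, because $\Ad(K')\fh=\fh$ and $\tilde\varphi$ kills $\fh N(Y)$.

Now let $\iota:\tau_j\to Y$ be a $C$-map with $\varphi\circ\iota\neq0$. Let
\[
\alpha:\Lambda^S(\fk/\fc)\longrightarrow\Lambda^S(\fk/(\bar\fq\cap\fk))=\varepsilon
\]
be the projection. For $v\in\mu_j$ define a cochain by
\[
\omega_v(\zeta)(g)=1\otimes\big(\iota(\pr(gv))\otimes\alpha(\zeta)\big),\qquad\zeta\in\Lambda^S(\fk/\fc),\ g\in K.
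\]

We claim that $\omega_v$ is a cocycle. Its values are killed by $\bar\fu\cap\fk$, since $\pr$ vanishes on $(\bar\fu\cap\fk)\mu_j$ and $\bar\fu$ kills $1\otimes Y\otimes\varepsilon$. Evaluate $d\omega_v$ on $S+1$ linearly independent vectors, each in $\fu\cap\fk$ or in $\bar\fu\cap\fk$. At least one of them, say $Z$, lies in $\bar\fu\cap\fk$. If two of them do, then in every term $\alpha$ has an argument in $\bar\fu\cap\fk$, and all terms vanish. If $Z$ is the only one, two contributions remain. One is the action of $Z$ on a value of $\omega_v$, which is zero. The other is a multiple of the trace of $Z$ on $\fk/(\bar\fq\cap\fk)$, which is zero because $Z$ is nilpotent. This proves the claim.

The map $v\mapsto[\omega_v]$ is a $K$-map $\mu_j\to X(Y)$. For $0\neq v\in\mu_j^{K'}$ we get
\[
\Phi(\varphi)([\omega_v])=\varphi(\iota(\pr v))\,\alpha(\xi).
\]
Here $\alpha(\xi)\neq0$ by \eqref{eq:transv}. By Lemma \ref{lem:top}(3) the vector $\pr v$ spans $\tau_j^{C'}$. The non-zero $C'$-invariant form $\varphi\circ\iota$ cannot vanish on this line, so the right side is non-zero.
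\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $\Delta$ be the standard module of $\pi$, and pull $\ell$ back to $\Delta$. By Proposition \ref{prop:std} the Langlands data are even, $s\leq q$, and
\begin{equation}\label{eq:binom}
\dim\Hom_H(\Delta,\C)=\binom r{q-s}.
\end{equation}
It suffices to show that every non-zero element of $\Hom_H(\Delta,\C)$ is non-zero on the $\mu_j$-isotypic component for some $j\leq q-s$.

Write $\Delta_K=X(Y)$ as in Theorem \ref{thm:ident}(2). By Corollary \ref{cor:lower} with $F=\C$, each $Y_k$ has a non-zero $O(t(k),\C)$-invariant form $\varphi_k$. By Proposition \ref{prop:sph}(2) it is non-zero on the spherical vector. It remains invariant after the twist by $(\det/|\det|)^k$, since $k$ is even.

Let $E$ be the space of $H_{p-s,q-s}$-invariant forms on $Y_0$. By Corollary \ref{cor:lower} we have $\dim E\geq\binom r{q-s}$. Consider the linear map
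\[
\Psi:E\to\Hom_H(\Delta,\C),\qquad\Psi(\varphi_0)=\Phi\Big(\bigotimes_k\varphi_k\otimes\varphi_0\Big).
\]
Let $\varphi_0\neq0$. By Proposition \ref{prop:sph}(1), $\varphi_0$ is non-zero on the $[2^j]$-isotypic component of $Y_0$ for some $j\leq q-s$. By Lemma \ref{lem:top}(1), the form $\bigotimes_k\varphi_k\otimes\varphi_0$ is then non-zero on the $\tau_j$-isotypic component of $Y$. By Proposition \ref{prop:sun}, $\Psi(\varphi_0)$ is non-zero on the $\mu_j$-isotypic component of $\Delta$.

In particular $\Psi$ is injective, and by \eqref{eq:binom} it is also surjective. So every non-zero invariant form on $\Delta$ is some $\Psi(\varphi_0)$ and has the required property.

Finally, restriction embeds $\Hom_H(\pi,\C)$ in the space of $K'$-invariant forms on the sum of the $\mu_j$-isotypic components of $\pi$. By Theorem \ref{thm:JC} that space has dimension $\sum_j[\pi:\mu_j]$. \qed

\section{Proof of Theorem \ref{thm:A}}

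Let $\pi$ be irreducible and of the form \eqref{eq:pi}. Its Langlands data are the union of those of the factors. If some $\chi_i$ or $\delta_j$ is not even, then $m(\pi)=0$ by Theorem \ref{thm:B}.

Assume from now on that all of them are even. Put
\[
s=\sum_jt_j,\qquad r=\sum_in_i,\qquad\sigma=\chi_1\times\dots\times\chi_a .
\]
Let $k_1\geq\dots\geq k_s$ be the lowest weights of the $\delta_j$, that of $\delta_j$ being repeated $t_j$ times. By symmetry we may assume that $q\leq p$. The coefficient of $x^py^q$ in the asserted formula is
\[
c=\#\Big\{(u_1,\dots,u_a):0\leq u_i\leq n_i,\ \sum u_i=q-s\Big\}.
\]

We first prove that $m_{p,q}(\pi)\geq c$. An even character is trivial on every orthogonal group, so
\[
m(\chi_i)=x^{n_i}+x^{n_i-1}y+\dots+y^{n_i}.
\]
For even $k$ the character $(\det/|\det|)^k$ is trivial on $O(t,\C)$. Theorem \ref{thm:ident}(1) and Proposition \ref{prop:sun} then show that $U(D_k,t)$ is distinguished by $H_{t,t}$. Hence $m(U(\delta_j,t_j))\geq(xy)^{t_j}$. Every factor in \eqref{eq:pi} is unitary up to a power of $|\det|$, so Corollary \ref{cor:lower} gives $m_{p,q}(\pi)\geq c$.

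We now prove the reverse inequality. If $q<s$, then $m_{p,q}(\pi)=0$ by Theorem \ref{thm:B}. Let $q\geq s$. Each Speh factor is a quotient of its standard module. The restriction of a product to $K$ depends neither on the order of the factors nor on twists by powers of $|\det|$. So, as a $K$-module, $\pi_K$ is a quotient of
\[
(D_{k_1}\times\dots\times D_{k_s}\times\sigma)_K\simeq\bigoplus_{k'}\Ind_{T\times O(r)}^{K}(\C_{k'}\otimes\sigma).
\]
Here $k'=(k_1',\dots,k_s')$ runs over the weights of $T$ with $k_i'\in k_i+2\mathbb Z_{\geq0}$. By Frobenius reciprocity and Lemma \ref{lem:top}(1),(2), only the term with $k'=(k_1,\dots,k_s)$ can contain $\mu_j$, and
\[
[\pi:\mu_j]\leq\big[\sigma:[2^j]\big].
\]
Since $q-s\leq r/2$, Theorem \ref{thm:B} and Lemma \ref{lem:count} give
\[
m_{p,q}(\pi)\leq\sum_{j=0}^{q-s}[\pi:\mu_j]\leq\sum_{j=0}^{q-s}\big[\sigma:[2^j]\big]\leq c .
\]
Thus $m_{p,q}(\pi)=c$. \qed

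\medskip
All inequalities in the last display are therefore equalities. This describes the invariant forms themselves.

\begin{corollary}
Let $\pi$ be an irreducible unitary representation of $G_n$ with even Langlands data, and let $s\leq q\leq p$. Every $O(p)\times O(q)$-invariant linear form on the sum of the isotypic components of $\mu_0,\dots,\mu_{q-s}$ extends uniquely to a continuous $O(p,q)$-invariant linear form on $\pi$.
\end{corollary}

\begin{remark}
For irreducible representations not of the form \eqref{eq:pi}, the inequality in Theorem \ref{thm:B} can be strict. The representation $\Sym^2\C^2$ of $G_2$ contains both the trivial $K$-type and $[2]$, but it has $m_{1,1}=1$. We do not determine $m(\pi)$ for all such non-unitary representations.
\end{remark}

\end{document}
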